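# Peak monomials and a short proof of the Kähler embedding theorem for Okounkov domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Witt Nyström proved that the Okounkov domain of an ample line bundle, with its Euclidean Kähler form, fits perfectly into the polarized manifold. We give a short proof based on the fact that $x^be^{-x}$ has its maximum at $x=b$. This lets us glue the Euclidean potential directly to a Fubini–Study potential. The proof needs no toric model and no extension of convex functions. It also yields the volume formula for Okounkov bodies, which was previously an input. We then treat other monomial orders, ellipsoids and big line bundles.

## 1. Introduction

### The theorem

Let $X$ be a connected projective manifold of dimension $n$, and let $L$ be a big line bundle on $X$. Fix a flag $X=X_0\supset\dots\supset X_n=\{p\}$ of smooth irreducible subvarieties with $\operatorname{codim}X_i=i$. Fix a chart $V$ centred at $p$ in which $X_i=\{z_1=\dots=z_i=0\}$, and a trivialization of $L$ over $V$. We identify $V$ with a neighbourhood of $0$ in $\mathbb C^n$.

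For a nonzero germ or section $s$, let $\operatorname{in}(s)=cz^{v(s)}$ be the lexicographically lowest term of its Taylor series. Then $\operatorname{in}(ss')=\operatorname{in}(s)\operatorname{in}(s')$. Put
$$\Delta_k=\operatorname{conv}\{v(s)/k:\ 0\ne s\in H^0(X,kL)\},\qquad C=\bigcup_{k\ge1}\Delta_k .$$
Since $\Delta_k\subset\Delta_{km}$, the set $C$ is convex. Its closure is the *Okounkov body* $\Delta(L)$.

Let $\Delta_k^{\rm ess}$ be the interior of $\Delta_k$ relative to $\mathbb R^n_{\ge0}$, and let $\mu(z)=(|z_1|^2,\dots,|z_n|^2)$. The *Okounkov domain* is the open set
$$D=D(L)=\mu^{-1}\Big(\bigcup_k\Delta_k^{\rm ess}\Big).$$
Throughout, "invariant" refers to the action of $(S^1)^n$. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\omega_{st}=dd^c|z|^2$.

**Theorem A** (Witt Nyström [WN]). *Let $L$ be ample. For every open $U\Subset D$ there are a holomorphic embedding $f:U\to X$ and a Kähler form $\omega\in c_1(L)$ such that*
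$$f^*\omega=\omega_{st},\qquad f^{-1}(X_i)=\{z_1=\dots=z_i=0\}\cap U .$$
*Moreover, $\int_D\omega_{st}^n=(L^n)$.*

In the terminology of [WN], $(D,\omega_{st})$ *fits perfectly* into $(X,L)$.

### Previous work

The simplest earlier proof known to me is the original one. It has four parts.

1. An auxiliary toric Kähler manifold $(X_{\mathcal A},\omega_{\mathcal A})$ is built from the leading exponents of $H^0(X,kL)$.
2. Using Legendre transforms, $|z|^2$ is extended from a relatively compact set to a strictly plurisubharmonic function on $X_{\mathcal A}$ with controlled gradient image. This extension is glued into $\omega_{\mathcal A}$ [WN, Lemma 3.1].
3. A toric degeneration, following Anderson [A] and Kaveh [K], and a second gluing carry $\omega_{\mathcal A}$ into $X$.
4. The volume identity is taken from the theorem $n!\,|\Delta(L)|=\operatorname{vol}(L)$ of Okounkov, Lazarsfeld–Mustață and Kaveh–Khovanskii [O, LM, KK]. Their proofs rest on Khovanskii's theorem on semigroups.

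Trusiani's multipoint extension [T] uses the same toric model and quotes the same lemma. For ellipsoids there are also constructions through weighted Seshadri constants; see [E] and its references. Analytic approaches to Okounkov volumes appear in [DRWXZ], using restricted volumes, and in [HTW], using $L^2$ extension.

### What is new

The contribution is the proof in Section 2.

* Parts 1 and 2 are replaced by one elementary compactness argument, Lemma 1. It produces sections whose leading terms are small on $U$ and large on the boundary of a slightly larger set. A single gluing then suffices.
* Part 4 is no longer an input. The embeddings give the difficult inequality in the volume formula, and counting unit cubes gives the other.

Apart from basic properties of ample bundles and Fubini–Study forms, the only theorem used for Theorem A is asymptotic Riemann–Roch: $h^0(X,kL)=(L^n)k^n/n!+O(k^{n-1})$.

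I keep two ideas from [WN]: rescaling sections to their leading terms, and gluing by a regularized maximum (see [D, I.5.E]). The concentration of weighted monomials on tori is classical; see [STZ] for the toric setting.

Sections 3 and 4 prove the other main statements of [WN]. They are not needed for Theorem A.

## 2. Proof of Theorem A

### 2.1. Peak monomials

For $0\neq s\in H^0(X,kL)$, define a function on $\mathbb C^n$ by
$$P_s(z)=|\operatorname{in}(s)(z)|^2\,e^{-k|z|^2}.$$
Note that $P_{s^m}=P_s^m$. The following lemma does not use ampleness.

**Lemma 1.** *Let $K,K'\subset D$ be disjoint invariant compact sets. For every sufficiently divisible $k$, there are nonzero sections $s_1,\dots,s_N$ spanning $H^0(X,kL)$ such that*
$$\sum_jP_{s_j}<1\ \text{ on }K,\qquad \sum_jP_{s_j}>1\ \text{ on }K'.$$

*Proof.* For $a,x\in\mathbb R^n_{\ge0}$ put $F_a(x)=\prod_ix_i^{a_i}e^{-x_i}$, with $0^0=1$. By one-variable calculus, $F_a$ attains its maximum only at $x=a$.

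Fix $w\in K'$ and put $b=\mu(w)$. Then $b\notin\mu(K)$, so the inequality
$$\max_{\mu(K)}F_a<F_a(b)\tag{1}$$
holds for $a=b$. (The left side is read as $0$ if $K$ is empty.)

Since $b\in C$, we can write $b=\sum_j\lambda_jv(\sigma_j)/l$ with $\sigma_j\in H^0(X,lL)$, $\lambda_j>0$ and $\sum\lambda_j=1$. Replace the $\lambda_j$ by nearby positive rationals $m_j/m$ with $\sum m_j=m$. The resulting point $a$ is close to $b$ and has the same zero coordinates as $b$. Hence $F_a$ is uniformly close to $F_b$ on $\mu(K)\cup\{b\}$, and (1) persists.

The section $s=\prod_j\sigma_j^{m_j}$ of $mlL$ has $v(s)=mla$. So $P_s$ is a positive multiple of $(F_a\circ\mu)^{ml}$. By (1), after multiplying $s$ by a constant we have
$$P_s<1\ \text{ on }K,\qquad P_s(w)>1 .$$

Finitely many of the open sets $\{P_s>1\}$ obtained in this way cover $K'$. Replace the corresponding sections by powers of a common degree $k$. The sum of their functions $P_s$ exceeds $1$ on $K'$, and for large $k$ it is less than $1$ on $K$. Finally, append sufficiently small nonzero multiples of the elements of a basis of $H^0(X,kL)$. ∎

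### 2.2. Rescaling

For $t\in\mathbb R^n_{>0}$ write $tz=(t_1z_1,\dots,t_nz_n)$.

**Lemma 2.** *Let $g_1,\dots,g_N$ be nonzero holomorphic germs at $0$, let $B\subset\mathbb C^n$ be compact, and let $\varepsilon>0$. There are arbitrarily small $t\in\mathbb R_{>0}^n$ such that*
$$|t^{-v(g_j)}g_j(tz)-\operatorname{in}(g_j)(z)|<\varepsilon\qquad\text{for all } z\in B \text{ and all } j.$$

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Write $z=(z_1,z')$ and $g_j=z_1^{m_j}\big(h_j(z')+z_1r_j(z)\big)$ with $h_j\not\equiv0$. Then $\operatorname{in}(g_j)=z_1^{m_j}\operatorname{in}(h_j)$, and
$$t^{-v(g_j)}g_j(tz)=z_1^{m_j}\,(t')^{-v(h_j)}\big(h_j(t'z')+t_1z_1r_j(tz)\big).$$
Choose $t'$ by the induction hypothesis, and then take $t_1$ small. ∎

### 2.3. Gluing

Choose an invariant compact set $K$ and an invariant open set $W$ with $U\subset K\subset W\Subset D$. Apply Lemma 1 to $K$ and $K'=\partial W$, with $k$ such that $kL$ is very ample. Apply Lemma 2 to the resulting sections $s_j$ on $\overline W$, with $t$ so small that $t\overline W\subset V$. Put
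$$f(z)=tz,\qquad \psi=\frac1k\log\sum_j\big|t^{-v(s_j)}s_j\big|^2 .$$
The diagonal map $f$ embeds a neighbourhood of $\overline W$ into $X$ and satisfies the flag condition. The $s_j$ span $H^0(X,kL)$, so $\theta=dd^c\psi$ is $1/k$ times a Fubini–Study form. In particular, it is a Kähler form on $X$ in $c_1(L)$.

Set $u=|z|^2-\psi\circ f$ on $\overline W$. If $\varepsilon$ in Lemma 2 is small enough, the strict inequalities of Lemma 1 give, for some $\delta>0$,
$$u>\delta\ \text{ on }K,\qquad u<-\delta\ \text{ on }\partial W.$$

Let $\chi:\mathbb R\to\mathbb R$ be smooth and convex, with $\chi(x)=0$ for $x\le-\delta$ and $\chi(x)=x$ for $x\ge\delta$. The function $\chi(u)$ has compact support in $W$. So $\chi(u)\circ f^{-1}$ extends by zero from $f(W)$ to a smooth function $h$ on $X$. Define
$$\omega=\theta+dd^ch\in c_1(L).$$
Outside $f(W)$ we have $\omega=\theta$. On $W$,
$$f^*\omega=(1-\chi'(u))\,f^*\theta+\chi'(u)\,\omega_{st}+\chi''(u)\,\tfrac{i}{2\pi}\partial u\wedge\bar\partial u.\tag{2}$$
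This form is positive, because $0\le\chi'\le1$ and $\chi''\ge0$. It equals $\omega_{st}$ near $K$. This proves the embedding statement.

### 2.4. Volume

An interior point of $C$ is interior to a simplex with vertices in $C$, and this simplex lies in some $\Delta_k$. Hence $\operatorname{int}C\subset\mu(D)\subset C$. The boundary of a convex set has measure zero, so polar coordinates give
$$\int_D\omega_{st}^n=n!\,|C|=n!\,|\Delta(L)|.$$

*Upper bound.* For every open $U\Subset D$, §2.3 gives $\int_U\omega_{st}^n\le\int_X\omega^n=(L^n)$. Thus $n!\,|C|\le(L^n)$.

*Lower bound.* We first check that $C$ has interior points. Since $X_i$ is smooth, there is a rational function $y_i$, regular at $p$ and vanishing on $X_i$, with $\partial y_i/\partial z_i(p)\neq0$. Its restriction to $X_{i-1}$ is $z_i$ times a unit, so $v(y_i)=e_i$. For some $l$ we can write $y_i=\sigma_i/\sigma_0$ with $\sigma_0,\dots,\sigma_n\in H^0(X,lL)$. Then $v(\sigma_i)=v(\sigma_0)+e_i$, so $\Delta_l$ contains an $n$-simplex.

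Consequently some dilate $mC$ contains a translate $Q$ of $[0,1)^n$. By Gaussian elimination, $H^0(X,kL)$ has a basis with distinct leading exponents $\alpha\in kC\cap\mathbb Z^n$. The cubes $\alpha+Q$ are disjoint and lie in $kC+mC=(k+m)C$. Therefore
$$h^0(X,kL)\le(k+m)^n\,|C|.\tag{3}$$
Letting $k\to\infty$ gives $(L^n)\le n!\,|C|$. This completes the proof of Theorem A. ∎

## 3. Other orders and ellipsoids

### Other orders

An *additive order* is a total order $\prec$ on $\mathbb N^n$ that is compatible with addition and has $0$ as its least element. It can replace the lexicographic order in the definitions of Section 1.

**Proposition 3.** *Theorem A holds for every additive order for which $\Delta(L)$ has nonempty interior. This condition holds for the degree-lexicographic order in any coordinates. It holds for every additive order if the $z_i$ are rational functions.*

The condition is necessary, since otherwise $D$ is empty.

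*Proof.* The lexicographic order was used only in Lemma 2 and in showing that $C$ has interior points.

For Lemma 2, recall Dickson's lemma: a subset of $\mathbb N^n$ has finitely many coordinatewise minimal elements. It lets us write $g_j-\operatorname{in}(g_j)$ as a finite sum $\sum_\beta z^\beta r_{j\beta}(z)$, with $r_{j\beta}$ holomorphic and $\beta\succ v(g_j)$.

The finitely many vectors $\beta-v(g_j)$ and $e_1,\dots,e_n$ are positive for the induced order on $\mathbb Z^n$. So $0$ is not a rational convex combination of them. As they are integral, $0$ is not in their convex hull. Hence some $\gamma\in\mathbb R^n$ pairs positively with all of them. Taking $t_i=\tau^{\gamma_i}$ and letting $\tau\to0^+$ proves Lemma 2.

For interior points, §2.4 needs only rational functions $y_i$, regular at $p$, with $v(y_i)=e_i$. For the degree-lexicographic order, take any such functions with $y_i=z_i+O(|z|^2)$. For rational coordinates, take $y_i=z_i$. ∎

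### Ellipsoids

**Theorem B** ([WN]). *Let $L$ be very ample, let $d=(L^n)$, and let $p\in X$. The ellipsoid*
$$E=\{|z_1|^2+\dots+|z_{n-1}|^2+|z_n|^2/d<1\},$$
*with the form $\omega_{st}$, fits perfectly into $(X,L)$ by embeddings centred at $p$.*

*Proof.* Take general sections $\sigma_1,\dots,\sigma_{n-1}$ of $L$ vanishing at $p$. By Bertini's theorem and the connectedness of ample divisors in dimension at least two, they cut out transversally a flag of smooth irreducible subvarieties $X_i=\{\sigma_1=\dots=\sigma_i=0\}$, $i<n$. Choose a section $\sigma_0$ of $L$ with $\sigma_0(p)\ne0$, and coordinates with $z_i=\sigma_i/\sigma_0$ for $i<n$. For the lexicographic order, $v(\sigma_0)=0$ and $v(\sigma_i)=e_i$.

Let $g$ be the genus of the curve $X_{n-1}$. On this curve, $kL-(kd-2g)p$ has degree $2g$, so it is base point free. Thus, for large $k$, some section of $kL|_{X_{n-1}}$ vanishes at $p$ to order exactly $kd-2g$. By Serre vanishing it extends to a section $s$ on $X$, and $v(s)=(kd-2g)e_n$.

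So $\Delta_k$ contains the simplex with vertices $0,e_1,\dots,e_{n-1},(d-2g/k)e_n$ for all large $k$. Hence $E\subset D$. Since $\int_E\omega_{st}^n=d$, the embeddings $z\mapsto tz$ of §2.3 prove the theorem. ∎

## 4. Big line bundles

Put $\operatorname{vol}(L)=\limsup_k n!\,h^0(X,kL)/k^n$. A *Kähler current* is a closed $(1,1)$-current that dominates a Kähler form. It has *analytic singularities* if its local potentials have the form $c\log\sum|g_j|^2$ plus a smooth function, with $c>0$ and $g_j$ holomorphic.

**Theorem C** ([WN]). *Let $L$ be big. Then Theorem A and Proposition 3 hold with $\omega$ a Kähler current with analytic singularities, and with $\operatorname{vol}(L)$ in place of $(L^n)$.*

Two points in the arXiv version of [WN] need care. First, the total volume is written there as $\int_Xc_1(L)^n$, which must be read as $\operatorname{vol}(L)$ when $L$ is not nef. Second, $\theta$ need not be a Kähler current for any $k$. For example, if $L$ is the pullback of $\mathcal O(1)$ to the blow-up of $\mathbb P^2$ at a point, then $\theta$ is smooth and restricts to zero on the exceptional curve. Steps 2 and 3 below supply the strict positivity.

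We use the following standard facts.

* Proper direct images of coherent analytic sheaves are coherent (Grauert).
* For a coherent sheaf $\mathcal G$ on projective space, $\mathcal G(m)$ is globally generated for large $m$ (Serre).
* If $\pi:Y\to X$ is a birational morphism of projective varieties and $X$ is smooth, then $\pi_*\mathcal O_Y=\mathcal O_X$.
* Asymptotic Riemann–Roch, as stated in Section 1, holds for nef line bundles on projective varieties [L, Corollary 1.4.41].

*Proof.* **Step 1: a positive current.** Fix an ample bundle $A$, and shrink $V$ so that $A$ is trivial on it. Choose $K$ and $W$ as in §2.3, with $\overline U\subset\operatorname{int}K$.

Apply Lemma 1, with a common $k$, to the three pairs $(K,\partial W)$, $(\partial W,K)$ and $(\emptyset,\overline W)$. Apply Lemma 2 to all the resulting sections at once, and let $f(z)=tz$. The third family shows that $|kL|$ has no base point on $f(\overline W)$. The first two give potentials $\psi,\psi'$ as in §2.3, with
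$$\psi\circ f<|z|^2<\psi'\circ f\ \text{ on }K,\qquad \psi'\circ f<|z|^2<\psi\circ f\ \text{ on }\partial W.\tag{4}$$
Define $h$ as in §2.3 and put $\phi=\psi+h$. By (2), $dd^c\phi$ is a positive current in $c_1(L)$. It is smooth near $f(\overline W)$ and equals $f_*\omega_{st}$ near $f(K)$.

**Step 2: for large $m$, the system $|mkL-A|$ has no base point on $f(K)$.** This is a standard kind of direct image argument; compare [BCL].

Let $\kappa:X\dashrightarrow\mathbb P$ be the rational map given by $|kL|$. Where $\kappa$ is defined, the value of $\psi-\psi'$ at $x$ depends only on $\kappa(x)$. So by (4), the open set $\Omega=\mathbb P\setminus\kappa(f(\partial W))$ contains $\kappa(f(K))$.

Let $Y\subset X\times\mathbb P$ be the closure of the graph of $\kappa$, with projections $\pi$ and $q$, and put $M=q^*\mathcal O(1)$. Sending homogeneous coordinates to the corresponding sections of $kL$ defines a map $M\to\pi^*(kL)$. Both this map and $\pi$ are isomorphisms away from the base locus. Since $\pi_*\mathcal O_Y=\mathcal O_X$, we obtain injections
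$$H^0(Y,mM)\hookrightarrow H^0(X,mkL),\qquad H^0(Y,mM-\pi^*A)\hookrightarrow H^0(X,mkL-A).\tag{5}$$

The set $q^{-1}(\Omega)$ misses $\pi^{-1}(f(\partial W))$. Hence its part over $f(W)$ is both open and closed in it. Pull back a frame of $-A$ to that part, and extend it by zero to the rest of $q^{-1}(\Omega)$. This gives a section over $\Omega$ of the coherent sheaf $\mathcal G=q_*\pi^*\mathcal O(-A)$. Viewed on $Y$, it does not vanish at any point over $f(K)$.

For large $m$, the sheaf $\mathcal G(m)$ is generated by its global sections, which are the sections of $mM-\pi^*A$. These therefore have no common zero over $f(K)$. The claim follows from (5).

**Step 3: strict positivity.** Let $(\sigma_j)$ be a basis of $H^0(X,mkL-A)$, and let $\phi_A$ be the potential of a smooth positively curved metric on $A$. Then
$$\phi_0=\frac1{mk}\Big(\phi_A+\log\sum_j|\sigma_j|^2\Big)$$
is a potential on $L$ that is smooth near $f(K)$, and $dd^c\phi_0$ is a Kähler current.

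Choose a smooth function $\rho:X\to[0,1]$ with $\rho=0$ on $f(U)$ and $\rho=1$ outside $f(K)$. For small rational $\eta>0$ put
$$\omega=dd^c\big((1-\eta\rho)\phi+\eta\rho\,\phi_0\big)\in c_1(L).$$
Near $f(K)$, this is a small smooth perturbation of $f_*\omega_{st}$, so it is strictly positive. On $f(U)$ it equals $f_*\omega_{st}$. Outside $f(K)$ it equals $(1-\eta)dd^c\phi+\eta\,dd^c\phi_0\ge\eta\,dd^c\phi_0$. Thus $\omega$ is a Kähler current. Its singularities are analytic, because $\eta$ is rational and a product of sums of squared moduli is again such a sum.

**Step 4: volume.** The proof of (3) is unchanged: a multiple of a big bundle defines a birational map, so the $y_i$ are still quotients of sections. Hence $\operatorname{vol}(L)\le n!\,|C|$.

Conversely, $h$ has compact support in $f(W)$, and $k\,dd^c\psi$ is the pullback by $\kappa$ of a Fubini–Study form away from the base locus. Stokes' theorem gives
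$$\int_U\omega_{st}^n\le\int_{f(W)}(dd^c\phi)^n=\int_{f(W)}(dd^c\psi)^n\le\frac{(M^n)}{k^n}\le\operatorname{vol}(L).$$
The last inequality follows from (5) and asymptotic Riemann–Roch for the nef bundle $M$. Letting $U$ exhaust $D$ gives $\int_D\omega_{st}^n=\operatorname{vol}(L)$. ∎

## References

[A] D. Anderson, *Okounkov bodies and toric degenerations*, Math. Ann. 356 (2013).

[BCL] S. Boucksom, S. Cacciola, A. F. Lopez, *Augmented base loci and restricted volumes on normal varieties*, arXiv:1305.4284.

[D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[DRWXZ] T. Darvas, R. Reboulet, D. Witt Nyström, M. Xia, K. Zhang, *Transcendental Okounkov bodies*, arXiv:2309.07584.

[E] J. Evans, *Weighted Seshadri constants and ellipsoid embeddings*, arXiv:2605.27574.

[HTW] Y. He, J. Testorf, X. Wang, *Ross–Witt Nyström correspondence and Ohsawa–Takegoshi extension*, arXiv:2311.03840.

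[K] K. Kaveh, *Toric degenerations and symplectic geometry of smooth projective varieties*, arXiv:1508.00316.

[KK] K. Kaveh, A. G. Khovanskii, *Newton–Okounkov bodies, semigroups of integral points, graded algebras and intersection theory*, Ann. of Math. 176 (2012).

[L] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[LM] R. Lazarsfeld, M. Mustață, *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. 42 (2009), 783–835.

[O] A. Okounkov, *Brunn–Minkowski inequality for multiplicities*, Invent. Math. 125 (1996).

[STZ] B. Shiffman, T. Tate, S. Zelditch, *Distribution laws for integrable eigenfunctions*, Ann. Inst. Fourier 54 (2004).

[T] A. Trusiani, *Multipoint Okounkov bodies*, arXiv:1804.02306.

[WN] D. Witt Nyström, *Okounkov bodies and the Kähler geometry of projective manifolds*, Springer Proc. Math. Stat. 409 (2023), 617–632; arXiv:1510.00510. Numbering refers to the arXiv version.
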